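\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\LL{{\mathbb L}}
\newcommand\PP{{\mathbb P}}
\newcommand\EE{{\mathbb E}}
\newcommand\TT{{\mathbb T}}
\newcommand\df{\textbf}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sech}{sech}
\setlist[enumerate]{label=\Roman*.}

\title{Constrained Percolation and Height Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We strengthen the theorem of Holroyd and Li on the absence of infinite clusters and contours in constrained percolation on the square lattice. One symmetry assumption replaces their two, and we conclude that the associated height function is unbounded along every infinite path. Under the original assumptions it takes every integer value on every such path. If finite energy is dropped, the only other possibility is an infinite contour at every height. This possibility really occurs under the local form of finite energy that Gibbs measures satisfy.

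We also complete the percolation phase diagrams of their dimer and XOR Ising examples. In particular, at every temperature above the critical one, the XOR Ising model has exponentially small clusters and exactly one infinite contour.
\end{abstract}

\section{Introduction}

\subsection{Background}

Can a self-dual planar model have an infinite cluster? For positively associated models there are general tools for showing that it cannot, namely the non-coexistence theorems of Zhang and Sheffield \cite{She,DRT} and their extension to arbitrary planar graphs \cite{GHZ}. Without positive association much less is true. H\"aggstr\"om and Mester \cite{HM} constructed a translation-invariant measure of finite energy in which infinite clusters of both states coexist. The recent non-coexistence theorems of Klausen and Kravitz \cite{KK} and Tim\'ar \cite{Tim} apply to half-planes.

Holroyd and Li \cite{HL} found a class of constrained models for which the whole plane can be treated with no correlation inequality. They showed that symmetry, ergodicity and finite energy exclude infinite clusters and contours. Li \cite{Li} carried their method to other planar lattices. For general measures on the square lattice, the theorems of \cite{HL} are the strongest we know of.

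Constrained configurations are equivalent to six-vertex configurations, so they have height functions. Much is known about the height function of the six-vertex Gibbs measures with weights $(1,1,c)$. For $1\le c\le2$, positive association gives delocalization; see \cite{GL} and the references there. Convergence to the Gaussian free field is proved for $\sqrt3\le c\le2$ in \cite{DKLM}, and for $0<c\le2$ in the preprint \cite{OAI}. These results concern particular measures, and we do not use them.

Our approach to general measures is to consider the greatest height above which the height function percolates. If that height is finite, its parity is an invariant of the configuration, and self-duality reverses it. Fixing the additive constant of a height function by a percolation threshold goes back to Sheffield's height offset variables \cite[Chapter 8]{She}. Contradictions obtained from an odd shift appear in \cite{CPST,Lam}, and in a related form in \cite{AN}. Those works treat specific Gibbs measures. We will see that, in the present problem, the idea needs neither a Gibbs property nor monotonicity.

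\subsection{Constrained Percolation}

Let $G$ be the square lattice on $\ZZ^2$. The face with lower left corner $(m,n)$ is \df{black} if $m+n$ is even, and \df{white} otherwise. Let $\Omega$ be the set of $\omega\in\{0,1\}^{\ZZ^2}$ such that the two diagonals of each black face have the same sum of states. Thus the corners of a black face either all agree, or are split by a horizontal or vertical line into two 0s and two 1s. A \df{cluster} is a maximal connected set of vertices of equal state. A \df{$*$-cluster} is defined likewise, with any two corners of a face counted as adjacent.

The centers of the white faces form two mutually dual square lattices of mesh 2. The \df{primal} lattice $\LL_1$ contains $(-\frac12,\frac12)$, and the \df{dual} lattice $\LL_2$ contains $(\frac12,-\frac12)$. One edge of each passes through the center of every black face. Such an edge is \df{present} if it splits the corners of that face into two 0s and two 1s. Write $\phi_i$ for the set of present edges of $\LL_i$. The components of $\phi_1$ and $\phi_2$ are the primal and dual \df{contours}. Let $G\setminus\phi_i$ be $G$ without the edges crossed by $\phi_i$.

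Let $\theta\omega=1-\omega$. The following assumptions on a probability measure $\mu$ on $\Omega$ are those of \cite{HL}.
\begin{itemize}[leftmargin=4em]
\item[(A1)] $\mu$ is invariant under the translations by $(1,1)$ and $(1,-1)$.
\item[(A2)] Events invariant under $2\ZZ\times2\ZZ$ have probability 0 or 1.
\item[(A3)] $\mu$ is invariant under $\theta$.
\item[(A4)] The law of $\phi_1$ has \df{finite energy}: switching the four sides of any given face of $\LL_1$ maps events of positive probability to events of positive probability.
\item[(Ak1)] $\mu$ is invariant under $2k\ZZ\times2k\ZZ$ for some $k\ge1$.
\end{itemize}
We replace the pair (A1), (A3) by a single condition. An automorphism $g$ of $G$ acts on configurations by $g\omega=\omega\circ g^{-1}$.
\begin{itemize}[leftmargin=4em]
\item[(S)] $\mu$ is invariant under $\theta g$, for some automorphism $g$ of $G$ that preserves the colors of the faces and exchanges $\LL_1$ with $\LL_2$.
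\end{itemize}
For example, $g$ may be the translation by $(1,1)$, a quarter turn about the center of a black face, or the reflection in a diagonal of a black face. In particular, (A1) and (A3) together imply (S) and (Ak1).

\subsection{Heights, Contours and Clusters}

Let $W=V(\LL_1)\cup V(\LL_2)$, and join two points of $W$ if their white faces share a corner. This makes $W$ a square lattice. Its faces correspond to the black faces of $G$, and its edges to the vertices of $G$. For $v\in\ZZ^2$, let $a(v)\in V(\LL_1)$ and $b(v)\in V(\LL_2)$ be the ends of the corresponding edge. A \df{height function} of $\omega$ is a map $h:W\to\ZZ$, even on $\LL_1$ and odd on $\LL_2$, such that
\begin{equation}\label{ht}
h(b(v))-h(a(v))=2\omega(v)-1,\qquad v\in\ZZ^2.
\end{equation}
It exists and is unique up to an even constant. It is constant on each contour, and
\[
\ell(v)=\tfrac12\bigl[h(a(v))+h(b(v))\bigr]
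\]
is constant on each cluster (Lemma \ref{basic}). Contours therefore have integer heights, and clusters have half-integer heights.

\begin{theorem}\label{m1}
Let $\mu$ satisfy (A2) and (S). Then exactly one of the following holds.
\begin{enumerate}
\item Almost surely $h$ is unbounded on every infinite connected subset of $W$. Consequently all clusters, $*$-clusters and contours are finite, and so are all components of $G\setminus\phi_1$ and $G\setminus\phi_2$.
\item Almost surely, for every $k\in\ZZ$, there is an infinite contour at height $k$ and an infinite cluster at height $k+\frac12$. Consequently there are infinitely many infinite clusters of each state, and infinitely many infinite contours in each lattice.
\end{enumerate}
If Case I holds and $\mu$ also satisfies (A3), then almost surely $h$ takes every integer value infinitely often on every infinite connected subset of $W$.
\end{theorem}

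No translation invariance is assumed here. Theorem 1.1 of \cite{HL} is the consequence that, under (A1)--(A3), the number of infinite clusters is 0 or $\infty$. Finite energy selects the first case.

\begin{theorem}\label{m2}
If $\mu$ satisfies (A2), (S), (Ak1) and (A4), then Case I holds. In particular, under (A1)--(A4), almost surely $h$ takes every integer value infinitely often along every infinite self-avoiding path of $W$.
\end{theorem}

This contains Theorems 1.2 and 1.3 of \cite{HL}, which give finiteness of clusters, contours and components of $G\setminus\phi_1$ under (A1)--(A4).

Assumption (A4) is not a local condition on $\omega$, since changing $\phi_1$ at one place may require the removal of a long dual contour. One would like to assume only the local condition that holds for all Gibbs measures on $\Omega$ with finite-range, finite-valued interactions. For a white face $x$, the \df{flip} $\omega^x$ is obtained by switching the four corners of $x$ if they all agree; otherwise $\omega^x=\omega$.
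\begin{itemize}[leftmargin=4em]
\item[(A4$'$)] Every flip maps events of positive probability to events of positive probability.
\end{itemize}
Any change of finitely many states within $\Omega$ is a composition of flips (Lemma \ref{flips}). It turns out that (A4$'$) is not enough, and that in its presence (A4) is exactly the right assumption.

\begin{theorem}\label{m3}\leavevmode
\begin{enumerate}
\item If $\mu$ satisfies (A2), (S), (Ak1) and (A4$'$), then Case I holds if and only if (A4) holds.
\item There is a measure satisfying (A1)--(A3) and (A4$'$) for which Case II holds.
\end{enumerate}
\end{theorem}

We do not know whether the measure in Part II can be a finite-range Gibbs measure. In particular, we do not settle whether all clusters are finite in the six-vertex model with $c<1$.

\subsection{The Dimer and XOR Ising Examples}

Fix $J_h,J_v>0$, and give each edge $e$ of $\LL_2$ the coupling $J_e=J_h$ or $J_v$ according to its direction. The \df{XOR Ising model} is the product $\tau=\sigma\sigma'$ of two independent Ising configurations on $\LL_2$, each obtained as a limit with periodic boundary conditions. Its contours are the components of the set of edges of $\LL_1$ that separate unequal spins. Put
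\[
\kappa=\sinh(2J_h)\sinh(2J_v).
\]
The high-temperature, critical and low-temperature phases are given by $\kappa<1$, $\kappa=1$ and $\kappa>1$. We say that a random set has \df{exponential tails} if its diameter exceeds $n$ with probability at most $Ce^{-cn}$, for some constants $c,C>0$.

\begin{theorem}\label{xor}
Consider the XOR Ising model with any $J_h,J_v>0$.
\begin{enumerate}
\item If $\kappa<1$, the cluster of a given site has exponential tails, and almost surely there is exactly one infinite contour.
\item If $\kappa=1$, almost surely all $*$-clusters and all contours are finite.
\item If $\kappa>1$, the contour through a given vertex has exponential tails, and almost surely there is exactly one infinite cluster, counting both signs.
\end{enumerate}
\end{theorem}

In \cite[Theorem 1.11]{HL}, the infinite contour of Part I is obtained when $2(J_h+J_v)<\frac12\log\frac{p_c}{1-p_c}$, where $p_c$ is the site percolation threshold of $\ZZ^2$. The cluster of Part III is obtained in the dual range. For $J_h=J_v=J$ the condition is roughly $J<0.047$, whereas the critical value is about $0.44$. Part I is the analogue of a theorem of Higuchi \cite{Hig} for the Ising model itself.

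Now give the black face crossed by $e\in E(\LL_2)$ the weight $\sech 2J_e$ if its primal edge is present, $\tanh 2J_e$ if $e$ is present, and 1 otherwise. Let $\mu_D$ be the limit of the resulting measures on large tori. This is the law of the diagonal (Type-II) edges in the dimer model on the square-octagon lattice. As $J_h$ and $J_v$ vary we obtain all the positive weights allowed by conditions (B1)--(B3) of \cite{HL}. Their further condition (B4) is $\kappa=1$.

\begin{theorem}\label{dimer}
For all $J_h,J_v>0$, there is $\mu_D$-a.s.\ no infinite cluster. If $\kappa=1$, the conclusions of Theorem \ref{m2} under (A1)--(A4) hold. If $\kappa\ne1$, the cluster of a given vertex has exponential tails, and almost surely there is exactly one infinite contour.
\end{theorem}

For $\kappa\ne1$, the previous result was that there is at most one infinite contour \cite[Theorem 1.7]{HL}.

These examples also show that (S) and (A2) are needed. For $\kappa\neq1$, the measure $\mu_D$ satisfies (Ak1), (A2), (A3) and (A4), but is in neither case of Theorem \ref{m1}. Its average with its translate by $(1,1)$ satisfies (A1), (A3) and (A4), and is again in neither case.

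Section \ref{s2} contains the combinatorial lemmas. We prove Theorem \ref{m1} in Section \ref{s3}, and Theorem \ref{m2} and Part I of Theorem \ref{m3} in Section \ref{s4}. The counterexample is built in Section \ref{s5}. Section \ref{s6} treats the high-temperature XOR Ising model, and Section \ref{s7} completes the proofs of Theorems \ref{xor} and \ref{dimer}. A case analysis needed in Section \ref{s6} is left to the appendix.

\section{Heights of Contours and Clusters}\label{s2}

The results of this section concern a fixed configuration $\omega\in\Omega$.

\begin{lemma}\label{basic}\leavevmode
\begin{enumerate}
\item $\omega$ has a height function $h$, unique up to an even constant. The function $-h$ is a height function of $\theta\omega$. For $g$ as in (S), the function $h\circ g^{-1}+1$ is a height function of $\theta g\omega$.
\item $\omega(v)=1$ if and only if $\ell(v)\in2\ZZ+\frac12$. Two corners $u,v$ of a face of $G$ have the same state if and only if $\ell(u)=\ell(v)$.
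\item An edge of $\LL_1$ or $\LL_2$ is present if and only if $h$ takes different values at the ends of the edge crossing it. In that case both of its own ends have the mean of these values as their height.
\item If $uv$ is an edge of $G$, then $b(u)$ and $b(v)$ are equal or adjacent in $\LL_2$. They have different heights if and only if $\phi_1$ crosses $uv$. The same holds for $a$, $\LL_1$ and $\phi_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v_1,\dots,v_4$ be the corners of a black face in cyclic order. Around the corresponding face of $W$, the increments prescribed by \eqref{ht} sum to $\pm2[\omega(v_1)-\omega(v_2)+\omega(v_3)-\omega(v_4)]=0$. This gives existence and uniqueness. Negating $h$ changes the sign of the left side of \eqref{ht}, and so does exchanging the two lattices. After the exchange, adding 1 restores the parities. This proves I.

The first claim of II is immediate from \eqref{ht}. The four heights that define $\ell(u)$ and $\ell(v)$ differ from one another by at most 2, so $|\ell(u)-\ell(v)|\le1$. The second claim follows.

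Finally, let $uv$ be an edge of $G$, and suppose that the white face it borders belongs to $\LL_1$; the other case is symmetric. Then $a(u)=a(v)$, and $uv$ is crossed by an edge $e$ of $\LL_1$ and by no edge of $\LL_2$. The edge of $\LL_2$ crossing $e$ joins $b(u)$ to $b(v)$. By the constraint, $e$ is present if and only if $\omega(u)\ne\omega(v)$, which by \eqref{ht} means $h(b(u))\neq h(b(v))$. Both ends of $e$ are adjacent in $W$ to both $b(u)$ and $b(v)$. Parts III and IV follow.
\end{proof}

\begin{corollary}\label{fin}
If $h$ is unbounded on every infinite connected subset of $W$, then all $*$-clusters, all contours and all components of $G\setminus\phi_1$ and $G\setminus\phi_2$ are finite.
\end{corollary}

\begin{proof}
Let $K$ be a $*$-cluster or a component of $G\setminus\phi_i$. The set $\{a(v),b(v):v\in K\}$ is connected in $W$, and $h$ is bounded on it by Lemma \ref{basic} II or IV. The vertices of a contour together with their neighbors in $W$ also form a connected set, and $h$ is bounded on it by Lemma \ref{basic} III.
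\end{proof}

For a set $U$ of vertices of a square lattice, let $\partial^*U$ be the set of dual edges that separate $U$ from its complement. The next lemma is a standard parity argument; compare \cite[Section 2]{HL}.

\begin{lemma}\label{par}
If $U$ and its complement each contain an infinite connected set, then $\partial^*U$ has an infinite component.
\end{lemma}

\begin{proof}
Join an infinite self-avoiding path in $U$ to one in the complement by a finite path. The resulting doubly infinite walk crosses $\partial^*U$ a finite and odd number of times, so it crosses some component $K$ an odd number of times. All degrees in $K$ are even. If $K$ were finite it would be an edge-disjoint union of cycles. Each cycle is crossed an even number of times, because both ends of the walk go to infinity. Hence $K$ is infinite.
\end{proof}

\begin{lemma}\label{layer}
Suppose that $\{h\ge k\}$ and $\{h\le k\}$ have infinite components in $W$ for every $k$. Then for every $k$ there is an infinite cluster at height $k+\frac12$ and an infinite contour at height $k$.
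\end{lemma}

\begin{proof}
Apply Lemma \ref{par} in $W$ with $U=\{h\ge k+1\}$. The edges of $W$ leaving $U$ correspond to the vertices $v$ with $\ell(v)=k+\frac12$. We obtain infinitely many such vertices, any two of which are linked by a chain in which consecutive vertices share a black face. Two corners of a black face with the same state lie in one cluster: either they are adjacent, or all four corners agree. This gives the infinite cluster.

Now let $k$ be even; the odd case is symmetric. By Lemma \ref{basic} IV, the map $b$ sends the infinite clusters at heights $k\pm\frac12$ to infinite connected subsets of $\LL_2$ at heights $k\pm1$. Apply Lemma \ref{par} in $\LL_2$ with $U=\{h\ge k+1\}\cap V(\LL_2)$. By Lemma \ref{basic} III, every edge of $\partial^*U$ is present and has height $k$.
\end{proof}

\section{No Infinite Cluster, or One at Every Height}\label{s3}

In this section we prove Theorem \ref{m1}. Define
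\begin{align*}
h^+&=\sup\{k:\{h\ge k\}\text{ has an infinite component}\},\\
h^-&=\inf\{k:\{h\le k\}\text{ has an infinite component}\},
\end{align*}
with $\sup\emptyset=-\infty$ and $\inf\emptyset=+\infty$.

\begin{lemma}\label{key}
Under (A2) and (S), each of $h^+$ and $h^-$ is almost surely equal to a constant in $\{-\infty,+\infty\}$.
\end{lemma}

\begin{proof}
Let $E_0$ be the event that $h^+$ is finite and even, and $E_1$ the event that it is finite and odd. These events do not depend on the choice of $h$, and they are invariant under $2\ZZ\times2\ZZ$. By (A2), each has probability 0 or 1. By Lemma \ref{basic} I, the map $\theta g$ exchanges them, so $\mu(E_0)=\mu(E_1)$ by (S). Since they are disjoint, both are null. The event $\{h^+=+\infty\}$ is also invariant, so it has probability 0 or 1. The same argument applies to $h^-$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m1}]
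If $h^+=+\infty$ and $h^-=-\infty$, then Case II holds by Lemma \ref{layer}. The state of a cluster and the lattice of a contour alternate with the height, which gives the stated consequence.

Otherwise $h^+=-\infty$ or $h^-=+\infty$. Then $h$ is unbounded below on every infinite connected set, or unbounded above on every such set. By Corollary \ref{fin}, Case I holds. The two cases clearly exclude each other.

Under (A3), Lemma \ref{basic} I shows that the two constants satisfy $h^+=-h^-$. In Case I this forces $h^+=-\infty$ and $h^-=+\infty$. An infinite connected set contains an infinite self-avoiding path. On every tail of that path, $h$ is unbounded in both directions and moves by steps of $\pm1$. So it takes every integer value.
\end{proof}

The events used above are also tail events. Hence Theorem \ref{m1} remains true with tail triviality in place of (A2).

\section{The Finite Energy Assumption}\label{s4}

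In this section we prove Theorem \ref{m2} and Part I of Theorem \ref{m3}. We use the theorem of Burton and Keane \cite{BK}: under a translation-invariant measure of finite energy on two-state site configurations of a doubly periodic lattice, there is almost surely at most one infinite cluster of each state.

Let $\rho$ be the configuration on $\LL_2$ given by
\begin{equation}\label{rho}
\rho(x)=\epsilon\,(-1)^{(h(x)-1)/2},
\end{equation}
where $\epsilon$ is an independent uniform sign. By Lemma \ref{basic} III, $\rho$ is a uniform choice between the two spin configurations whose set of contour edges is $\phi_1$. Moreover $h$ is constant on each cluster of $\rho$.

\begin{proof}[Proof of Theorem \ref{m2}]
An event for $\rho$ has positive probability if and only if the corresponding set of configurations $\phi_1$ does. Changing $\rho$ at one site switches the four sides of one face of $\LL_1$. So $\rho$ has finite energy by (A4).

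By (Ak1), the law of $\rho$ has only finitely many translates. Their average is translation-invariant and has finite energy. Therefore $\rho$ almost surely has at most two infinite clusters. In Case II, however, the infinite dual contours at the various odd heights lie in distinct infinite clusters of $\rho$. So Case I holds. The last assertion follows from the last assertion of Theorem \ref{m1}.
\end{proof}

In terms of heights, the flip at $x\in W$ replaces $h(x)$ by $2m-h(x)$ if all four neighbors of $x$ have the same height $m$, and otherwise does nothing.

\begin{lemma}\label{flips}
If $\omega,\omega'\in\Omega$ differ at finitely many vertices, then finitely many flips transform $\omega$ into $\omega'$.
\end{lemma}

\begin{proof}
Choose height functions $h,h'$ that agree outside a finite set. If $\{h>h'\}$ is nonempty, let $x$ maximize $h$ on it. A neighbor of $x$ of height $h(x)+1$ would also lie in this set, so all neighbors have height $h(x)-1$. Flipping at $x$ reduces $\sum|h-h'|$ by 2. Repeat, and treat $\{h<h'\}$ in the same way.
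\end{proof}

\begin{proof}[Proof of Theorem \ref{m3} I]
By Theorem \ref{m2}, it remains to deduce (A4) from Case I. Fix a face $S$ of $\LL_1$, with center $x\in V(\LL_2)$. Given $\omega$, delete the dual contour through $x$ if there is one, and then switch the four sides of $S$.

The edges changed form a finite set $D$ in which all degrees are even. Let $\omega'$ be obtained by switching those vertices of $G$ from which a path to infinity crosses $D$ an odd number of times. In the new edge configuration no two present edges cross. Therefore $\omega'\in\Omega$, and its primal edges are those of $\phi_1$ with the sides of $S$ switched.

By Lemma \ref{flips}, $\omega'$ is obtained from $\omega$ by a finite sequence of flips. There are countably many such sequences. So any event for $\phi_1$ of positive probability contains a set of configurations $\omega$ of positive probability on which one sequence is used. The image of that set has positive probability by (A4$'$).
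\end{proof}

\section{Infinite Clusters under Local Finite Energy}\label{s5}

In this section we prove Part II of Theorem \ref{m3}. We start from a sum of two walks, as in T\'oth's corner percolation \cite{Pete}. The walks are given drifts on widely separated scales, and the sum is then perturbed by random flips.

Identify $W$ with $\ZZ^2$. A function on $W$ with increments $\pm1$ defines a configuration in $\Omega$ through \eqref{ht}. If the law of its increments is invariant under all translations of $W$ and under change of sign, then (A1) and (A3) hold. If it is also ergodic under the group generated by $(2,0)$ and $(0,2)$, in the coordinates of $W$, then (A2) holds.

For $n\ge2$ choose $L_n\in[2^{n^2},2^{n^2+1}]$ so that $\pi,1/L_2,1/L_3,\dots$ are linearly independent over the rationals. Let $\alpha_n=L_n^{3/5}$, let $U_n$ be independent and uniform on $(-\pi,\pi]$, and put
\[
w_n(t)=\alpha_n\bigl[\cos(t/L_n+U_n)-\cos U_n\bigr],\qquad
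F_1=\sum_{n\text{ odd}}w_n,\qquad F_2=\sum_{n\text{ even}}w_n .
\]
The function $w_n$ is $L_n^{-2/5}$-Lipschitz, and $\sum_nL_n^{-2/5}<1$. Given the phases $U_n$, we can therefore take two independent walks $S_1,S_2:\ZZ\to\ZZ$, with $S_j(0)=0$, whose steps are independent, take the values $\pm1$, and have means $F_j(t+1)-F_j(t)$. We generate each step from its own uniform random variable.

Start from the function $S_1(x_1)+S_2(x_2)$. Give each $x\in W$ an independent Poisson clock of rate 1, and perform the flip at $x$ whenever its clock rings during the time interval $[0,1]$. As usual this is well defined, since almost surely each site is influenced by only finitely many rings. Let $h$ be the final function, and $\mu$ the law of the configuration it defines.

\begin{lemma}\label{ex1}
The measure $\mu$ satisfies (A1)--(A3) and (A4$'$).
\end{lemma}

\begin{proof}
The increments of $h$ are an equivariant function of three independent pieces of data: the phases and uniform variables used for $S_1$, those used for $S_2$, and the clocks. A unit translation in direction $j$ rotates the phases $U_n$ of $S_j$ by $1/L_n$, and shifts its uniform variables and the clocks. This preserves the law. Adding $\pi$ to every phase negates $F_1$ and $F_2$, and flips commute with negation. This gives (A1) and (A3).

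Translation by $(2,0)$ acts on the first piece as the product of an ergodic rotation and a Bernoulli shift, hence ergodically, and it fixes the second piece. Translation by $(0,2)$ does the reverse. The group they generate is thus ergodic on the first two pieces together. It is mixing on the clocks, so it is ergodic on all the data. This gives (A2).

Fix $x\in W$. Add one ring at $x$, at a uniformly chosen time after the last ring of $x$ and its four neighbors. This changes the final configuration from $\omega$ to $\omega^x$. The law of the modified clocks is absolutely continuous with respect to the Poisson law, so the law of $\omega^x$ is absolutely continuous with respect to $\mu$. Since the flip is an involution, (A4$'$) follows.
\end{proof}

\begin{lemma}\label{ex2}
Almost surely there is an infinite walk in $W$ along which $h\to+\infty$.
\end{lemma}

\begin{proof}
Each ring changes one height by at most 2. By Hoeffding's inequality, the Poisson tail bound and the Borel--Cantelli lemma, almost surely
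\begin{equation}\label{err}
h(x)=F_1(x_1)+F_2(x_2)+O\bigl((1+|x|)^{0.55}\bigr).
\end{equation}
Also $|U_n|\ge n^{-2}$ for all large $n$, and then $1-\cos U_n\ge n^{-4}/5$.

Regard $w_n$ as a function of $x_1$ for odd $n$, and of $x_2$ for even $n$. Let $z_1=0$. To obtain $z_n$ from $z_{n-1}$, move along the coordinate on which $w_n$ depends, in the direction in which $w_n$ increases. Stop at the last lattice point before $w_n$ reaches its maximum. This segment has length at most $\pi L_n$, so $|z_n|\le4L_n$.

Let $n$ be large, and let $x$ lie on the segment from $z_n$ to $z_{n+1}$. We bound each $w_k(x)$ from below.
\begin{itemize}
\item The term $w_n$ is constant on the segment, and is at least $\alpha_nn^{-4}/5-1$.
\item The terms with $k<n$ sum to at least $-2\sum_{k<n}\alpha_k=-O(\alpha_{n-1})$.
\item We have $w_{n+1}(x)\ge w_{n+1}(z_n)=w_{n+1}(z_{n-1})\ge-4L_{n+1}^{-2/5}L_{n-1}$.
\item We have $w_{n+2}(x)=w_{n+2}(z_n)\ge-4L_{n+2}^{-2/5}L_n$.
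\item The terms with $k\ge n+3$ sum to at least $-O(L_{n+3}^{-2/5}L_{n+1})$.
\end{itemize}
Up to additive constants, the base-2 logarithms of the last four errors are $0.6n^2$ minus $1.2n$, $2.8n$, $1.6n$ and $0.4n$, respectively. The error in \eqref{err} is $O(2^{0.55n^2+1.1n})$. Since $\alpha_n\ge2^{0.6n^2}$, we obtain
\[
h(x)\ge\alpha_n\bigl(n^{-4}/5-O(2^{-0.4n})\bigr),
\]
which tends to infinity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{m3} II]
By Lemma \ref{ex2}, almost surely every set $\{h\ge k\}$ has an infinite component. By symmetry so does every set $\{h\le k\}$. Now apply Lemmas \ref{layer} and \ref{ex1}.
\end{proof}

\section{The High-Temperature XOR Ising Model}\label{s6}

In this section we prove Part I of Theorem \ref{xor}. Identify $\LL_2$ with $\ZZ^2$ and assume $\kappa<1$, so that the Ising model has a unique Gibbs measure, which is mixing. Constants $c,C>0$ depend only on $J_h$ and $J_v$, and distances are in the supremum norm unless stated otherwise.

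We embed $\tau$ in a family of models that ends at a self-dual one. Let $\TT$ be the triangulation obtained from $\ZZ^2$ by adding a vertex at the center of each face and joining it to the four corners. Call the old vertices \df{sites} and the new ones \df{centers}. Under $\PP_s$, let $\eta$ equal $\tau$ on the sites, and let each center independently be $+$ with probability $s$ and $-$ otherwise. Throughout, $s\in[\frac14,\frac12]$. Given $\eta$ outside a finite set, every pattern on that set has probability bounded below in terms of its size, uniformly in $s$.

Let $B_n$ be the set of vertices of $\TT$ of norm at most $n$, and $\partial B_n$ the set of those of norm exactly $n$. Let $A_n$ be the event that a $+$ path in $\TT$ joins $0$ to $\partial B_n$, and put $f_n(s)=\PP_s(A_n)$. A vertex is \df{pivotal} for an event or function if changing its sign changes the outcome.

We will show that $f_n(\frac12)\to0$, and then use the method of Duminil-Copin, Raoufi and Tassion to get exponential decay for $s<\frac12$. The main point is to bound the covariances that their method produces by the derivative in $s$. We use the following results.

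\begin{proposition}[{\cite[Theorems 1.1, 1.5 and Lemma 3.1]{DRT}}]\label{drt}\leavevmode
\begin{enumerate}
\item Let $X$ have a strictly positive law on $\{0,1\}^I$, with $I$ finite, satisfying the FKG lattice condition. Let $f$ be an increasing Boolean function, determined by a decision tree that queries $i$ with probability $\delta_i$. Then $\operatorname{Var}f\le\sum_i\delta_i\Cov(f,X_i)$.
\item No translation-invariant, positively associated bond percolation on a locally finite doubly periodic planar graph has, almost surely, both a unique infinite component and a unique infinite dual component. (This is due to Sheffield \cite{She}.)
\item Let $f_n:[s_0,s_1]\to[0,1]$ be a convergent sequence of increasing differentiable functions with $f_n'\ge cnf_n/\sum_{j<n}f_j$ for all $n\ge1$. If $f_n(s_1)\to0$, then $f_n(s_0)$ decays exponentially.
\end{enumerate}
\end{proposition}

The first lemma is a form of the FKG property of the spin representation of the six-vertex model; see \cite{GP,GL}. We include the short proof.

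\begin{lemma}\label{fkg}
The finite-dimensional marginals of $\eta$ satisfy the FKG lattice condition.
\end{lemma}

\begin{proof}
The condition is preserved by products, marginals \cite{KR} and limits. So it suffices to treat $\tau$ in a box $\Lambda$ with free boundary conditions. Substituting $\sigma'=\sigma\tau$ shows that the probability of $\{\tau=+\}=A$ is proportional to $Z(A)Z(\Lambda\setminus A)$. Here $Z(A)$ is the Ising partition function of the subgraph induced by $A$, with couplings $2J_e$.

For $K=(K_e)\ge0$, let $\Psi(K)$ be the logarithm of the average of $\exp\sum_{uv}K_{uv}\sigma_u\sigma_v$ over $\sigma\in\{\pm1\}^\Lambda$. By the Griffiths inequalities its first and second partial derivatives are nonnegative, so it is increasing and supermodular. Let $K^A$ equal $2J_e$ on edges inside $A$, and 0 elsewhere. Then
\[
\log Z(A)=|A|\log2+\Psi(K^A),\qquad K^{A\cap B}=K^A\wedge K^B,\qquad K^{A\cup B}\ge K^A\vee K^B.
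\]
Hence $Z(A\cup B)Z(A\cap B)\ge Z(A)Z(B)$. Multiply this by the same inequality for the complements.
\end{proof}

\begin{lemma}\label{half}
We have $f_n(\frac12)\to0$.
\end{lemma}

\begin{proof}
Suppose not. The law of $\eta$ under $\PP_{1/2}$ is ergodic, is symmetric under change of sign, and has finite energy. By \cite{BK}, there is then almost surely exactly one infinite cluster of each sign in $\TT$. Declare an edge open if both its ends are $+$. This bond percolation is positively associated by Lemma \ref{fkg}. Since $\TT$ is a triangulation, its infinite dual components correspond bijectively to the infinite $-$ clusters. This contradicts Proposition \ref{drt} II.
\end{proof}

\begin{lemma}\label{cov}
For every Boolean function $f$ of finitely many values of $\tau$,
\[
\sum_{x\in\ZZ^2}|\Cov(f,\tau_x)|\le C\sum_{y\in\ZZ^2}\PP(y\text{ is pivotal for }f).
\]
\end{lemma}

\begin{proof}
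Run the heat-bath dynamics on $(\sigma,\sigma')$, in which each spin is resampled at rate 1, and let $P_t$ be its semigroup. Index the spins by $i$, so that there are two at each site, and let $y(i)$ be the site of $i$. Let $\EE_i$ denote conditional expectation given all spins other than $i$. Let $D_t(i,x)$ be the largest change in $P_t\tau_x$ that can be caused by changing spin $i$.

We bound $D_t(i,x)$ in two ways, using the standard monotone coupling of all initial states. First, since $\kappa<1$, the magnetization at the center of a box of radius $n$ with $+$ boundary conditions is at most $Ce^{-cn}$; see \cite[Theorem 1.2]{DRT}. For ferromagnets this is the weak mixing condition of Martinelli and Olivieri. Their theorem \cite[Theorem 3.1]{MO} then says that the infinite-volume dynamics converges exponentially fast, uniformly in the initial state. In particular, the evolutions from all $+$ and from all $-$ disagree at $x$ at time $t$ with probability at most $Ce^{-ct}$. All other evolutions lie between these two, so $D_t(i,x)\le Ce^{-ct}$.

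Second, a disagreement can reach $x$ only through successive updates along a path from $y(i)$. If $r=|x-y(i)|_1$, this gives
\[
D_t(i,x)\le2\sum_{m\ge r}\frac{(4t)^m}{m!}\le2e^{4et-r}.
\]
Using the first bound for $r\le12t$ and the second for $r>12t$, we obtain
\begin{equation}\label{osc}
\int_0^\infty\sum_xD_t(i,x)\,dt\le C .
\end{equation}

The generator is $\sum_i(\EE_i-I)$, and $P_t\tau_x\to\EE\tau_x$ uniformly. Differentiating $\EE[fP_t\tau_x]$ in $t$ gives the usual covariance formula
\[
\Cov(f,\tau_x)=\int_0^\infty\sum_i\EE\bigl[(f-\EE_if)(P_t\tau_x-\EE_iP_t\tau_x)\bigr]\,dt .
\]
The first factor is at most 1 in absolute value, and it vanishes unless $y(i)$ is pivotal. The second is at most $D_t(i,x)$ in absolute value. Sum over $x$ and apply \eqref{osc}.
\end{proof}

The next lemma is a local modification in the manner of Aizenman and Grimmett \cite{AG}. It is proved in the appendix.

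\begin{lemma}\label{enh}
Let $n\ge4$, and suppose that the site $y$ is pivotal for $A_n$. Then $\eta$ can be changed within distance 6 of $y$ so that some center within distance 6 of $y$ is pivotal for $A_n$.
\end{lemma}

\begin{proposition}\label{decay}
We have $f_n(\frac14)\le Ce^{-cn}$.
\end{proposition}

\begin{proof}
Let $n\ge4$, and write $X_z=\mathbf 1\{\eta_z=+\}$. By Russo's formula, $f_n'(s)$ is the expected number of pivotal centers. By Lemma \ref{enh} and the lower bound on conditional probabilities of patterns, the expected number of pivotal sites is at most $Cf_n'(s)$.

For a center $z$, the covariance $\Cov(\mathbf 1_{A_n},X_z)$ is $s(1-s)$ times the probability that $z$ is pivotal. For the sites, condition on the centers, which are independent of $\tau$, and apply Lemma \ref{cov}. Together these give
\begin{equation}\label{russo}
\sum_{z\in B_n}\Cov(\mathbf 1_{A_n},X_z)\le Cf_n'(s).
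\end{equation}
Every term on the left is nonnegative, by Lemma \ref{fkg}.

For $1\le k\le n$, consider the decision tree that queries $\partial B_k$ and then explores its $+$ clusters in $B_n$. This determines $A_n$. Let $d=\bigl|\|z\|-k\bigr|$. If $d\ge2$, then $z$ is queried only if some site within distance 1 of $z$ is joined to $\partial B_k$ by a $+$ path. That has probability at most $9f_{\lceil d\rceil-1}$. Since $f_0=\frac12$, the probabilities of querying $z$, summed over $k$, total at most $C\sum_{j<n}f_j$.

Apply Proposition \ref{drt} I, average over $k$, and use \eqref{russo} and $f_n\le\frac12$. We obtain
\[
f_n'\ge\frac{cn}{\sum_{j<n}f_j}\,f_n\qquad\text{on }[\tfrac14,\tfrac12].
\]
After decreasing $c$ this also holds for $1\le n\le3$, since then $f_n'$ is continuous and positive. Now apply Lemma \ref{half} and Proposition \ref{drt} III.
\end{proof}

\begin{proof}[Proof of Theorem \ref{xor} I]
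A $+$ path of $\tau$ is also a $+$ path of $\eta$. So the clusters of $\tau$ have exponential tails, by Proposition \ref{decay} and symmetry.

Suppose that all contours are finite. Let $Q$ be a large box of $\LL_1$ around the origin, and let $Q'$ be its union with the contours that meet it. Then $Q'$ is finite and connected, and no present edge leaves it. Its outer boundary is therefore a circuit of $\LL_2$ that surrounds $Q$ and on which $\tau$ is constant. Hence for arbitrarily large $m$ the cluster of $(m,0)$ has diameter at least $m$. By the Borel--Cantelli lemma this has probability 0, so there is an infinite contour.

If there were two infinite contours, apply Lemma \ref{par} in $\LL_1$, with $U$ the vertex set of one of them. No present edge leaves $U$, so we would obtain an infinite cluster of $\tau$. Thus the infinite contour is unique.
\end{proof}

\section{Phase Diagrams of the Dimer and XOR Ising Models}\label{s7}

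In this section we prove Theorem \ref{dimer} and the rest of Theorem \ref{xor}. We need the following known facts about $\mu_D$. They are collected in \cite[Sections 1.4 and 10]{HL}, and they rest on the correspondence of Dub\'edat \cite{Dub} and Boutillier and de Tili\`ere \cite{BdT}.
\begin{itemize}
\item Under $\mu_D$, the set $\phi_1$ has the law of the contour edges of the XOR Ising model on $\LL_2$.
\item The set $\phi_2$ has the law of the contour edges of the XOR Ising model on $\LL_1$ with the dual couplings, given by $\sinh(2J_e)\sinh(2J^*_{e^*})=1$. For that model, $\kappa$ is replaced by $1/\kappa$.
\item The measure $\mu_D$ satisfies (Ak1), (A2), (A3) and (A4). If $\kappa=1$ it also satisfies (A1).
\end{itemize}
In particular, the configuration $\rho$ of \eqref{rho} is an XOR Ising configuration on $\LL_2$.

\begin{proof}[Proof of Theorem \ref{dimer}]
If $\kappa=1$, apply Theorem \ref{m2}. Otherwise, exchanging the two lattices if necessary, we may assume $\kappa<1$. By Theorem \ref{xor} I, there is exactly one infinite primal contour, and the clusters of $\rho$ have exponential tails. By Lemma \ref{basic}, the map $b$ sends each cluster of $\omega$ into a cluster of $\rho$, and each dual contour lies in a cluster of $\rho$. So the clusters of $\omega$ and the dual contours have exponential tails.
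\end{proof}

\begin{proof}[Proof of Theorem \ref{xor} II and III]
Let $\kappa=1$. Two corners of a face of $\LL_2$ have a common neighbor in $W$, so they have equal heights if their spins agree. Hence $h$ is constant on each $*$-cluster of $\rho$. Such a $*$-cluster, together with its neighbors in $W$, is a connected set on which $h$ is bounded. By Theorem \ref{m2}, all $*$-clusters of $\rho$ and all contours are finite.

Any low-temperature model can be realized as the model on $\LL_1$ associated with a measure $\mu_D$ having $\kappa<1$. Its contours are the dual contours, which we have just shown to have exponential tails. The infinite primal contour crosses none of them, so it lies in an infinite cluster of this model. If there were a second infinite cluster, Lemma \ref{par} with $U$ equal to the first would give an infinite dual contour. This completes the proof.
\end{proof}

\appendix
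\section{Proof of Lemma \ref{enh}}

Set $y$ to $+$, and let $\gamma$ be a shortest $+$ path from $0$ to $\partial B_n$. It passes through $y$ and has no chords. It has at least five vertices, and only its last vertex lies in $\partial B_n$. Set to $-$ every vertex within distance 6 of $y$ that is not on $\gamma$. Then $y$ is still pivotal. Moreover, if $z\in\gamma$ is within distance 5 of $y$, its only $+$ neighbors are its neighbors along $\gamma$.

Consider any self-avoiding $+$ path from $0$, stopped on reaching $\partial B_n$. It contains $y$. If it contains a vertex $z$ as above, then it also contains the neighbors of $z$ along $\gamma$, since $z$ is an end of this path exactly when it is an end of $\gamma$. By induction, every vertex at most four steps from $y$ along $\gamma$ is pivotal.

Choose five consecutive vertices of $\gamma$ that include $y$. If one of them is a center, we are done. Otherwise all five are sites, and there are two cases.

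\emph{Case 1: $\gamma$ turns at one of the three inner sites, say $v$.} Set $v$ to $-$, so that $A_n$ fails. The two neighbors of $v$ along $\gamma$ are corners of a common face. Setting the center of that face to $+$ reconnects $\gamma$. So that center is pivotal.

\emph{Case 2: the five sites are $v+jd$, $-2\le j\le2$, for a unit vector $d$.} Since $\|v\|<n$, we can choose a unit vector $e$ perpendicular to $d$ such that $x=v+e$ is not in $\partial B_n$. The sites $x$ and $x\pm d$ are $-$, as are the four centers adjacent to $v$. In particular $x\ne0$.

Set $v$ to $-$, so that $A_n$ fails. The only neighbors of $x$ that can now be $+$ are $x+e$ and the two centers $x+\frac12(e\pm d)$. If one of these centers is $+$, then it lies on $\gamma$ and so has two $+$ corners. These must be $x+e$ and $x+e\pm d$, so $x+e$ is $+$. Therefore all $+$ neighbors of $x$ are already joined to one another, and $A_n$ still fails after we set $x$ to $+$.

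Finally, set the two centers $v+\frac12(e\pm d)$ to $+$, one after the other. Once both are $+$, the path
\[
v-d,\quad v+\tfrac12(e-d),\quad x,\quad v+\tfrac12(e+d),\quad v+d
\]
reconnects $\gamma$, and $A_n$ occurs. So one of these two centers is pivotal at the moment it is changed. All the changes were made within distance 6 of $y$. \qed

\end{document}
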